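\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\sol}{\mathfrak{sol}_2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
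\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Representation varieties near the trivial representation]
{On the representation varieties of quasi-projective manifolds near the trivial representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berceanu, M\u acinic, Papadima and Popescu proved that the non-abelian
$\slt$--valued flat connections on the model of a partial configuration space
come from curves. We prove this for every quasi-K\"ahler manifold, which answers
a question of Papadima and Suciu. We show that the statement holds for a Lie
algebra exactly when its centralizers are abelian, and we describe the twisted
Betti numbers of the corresponding representations in all degrees. For a
quasi-projective manifold and an arbitrary linear algebraic group $G$, we show
that every component of the representation variety through the trivial
representation comes, modulo hypercenters, from a variety of dimension at most
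$\rank\Ad(G)$. This bound is optimal for every $G$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}
\label{sec:intro}

Let $X$ be a compact connected K\"ahler manifold and let $D=\bigcup D_i$ be a
simple normal crossing divisor, possibly empty. The complement $M=X\setminus D$
is a {\em quasi-K\"ahler manifold}. Smooth connected quasi-projective varieties
({\em quasi-projective manifolds}) are of this form. Put $\pi=\pi_1(M)$, and let
$G$ be a complex linear algebraic group. Our aim is to describe the variety
$\Hom(\pi,G)$ near the trivial representation $1$, by means of maps from $M$ to
spaces of small dimension.

A {\em pencil} is a holomorphic surjection $\bar f\colon X\to C$ onto a smooth
curve, with connected fibers. It restricts to a map $f\colon M\to S_f:=\bar f(M)$,
which induces a surjection $f_\sharp\colon\pi\to\pi_1(S_f)$. We write $\cE$ for
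the set of such maps with $\chi(S_f)<0$, up to isomorphism of the target. These
are the {\em admissible maps of general type} that extend to $X$. By Arapura
\cite{A}, the set $\cE$ is finite.

Let $A$ be Morgan's Gysin model of $(X,D)$, a finite-dimensional model of $M$
over $\C$ (see \cite{M}, and \cite{BW} for the K\"ahler setting), and let $A_f$
be the Gysin model of $S_f$. For a finite-dimensional complex Lie algebra $\g$,
the variety of {\em flat connections} is
\[
\F(A,\g)=\{\omega\in A^1\otimes\g \mid d\omega+\tfrac12[\omega,\omega]=0\}.
\]
We call $\omega$ {\em abelian} if it lies in $A^1\otimes\mathfrak a$ for an
abelian subalgebra $\mathfrak a$, and we write $\F^{\rm ab}(A,\g)$ for the set
of abelian flat connections. When $\g$ is $\slt$ or its Borel subalgebra $\sol$,
these are the tensors $\eta\otimes x$ with $d\eta=0$. Given a representation
$\theta\colon\g\to\mathfrak{gl}(V)$ with $0<\dim V<\infty$, the {\em resonance
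variety} $\RR^1_1(A,\theta)$ consists of the flat connections with
$H^1(A\otimes V,d+\theta(\omega))\ne0$. We write $\Pi(A,\theta)$ for the set of
tensors $\eta\otimes x$ with $d\eta=0$ and $\det\theta(x)=0$.

Berceanu, M\u acinic, Papadima and Popescu \cite[Theorem 1.3]{BMPP} proved the
equalities \eqref{eq:flat} and \eqref{eq:res} below for $\g=\slt$ or $\sol$, when
$M$ is a partial configuration space of a Riemann surface. An analog for
$1$--formal groups is in \cite{MPPS}. Papadima and Suciu asked whether these
equalities, and their topological counterparts, hold for all quasi-projective
manifolds \cite[Questions 8.3 and 8.4]{PS1}. In \cite[Theorem 1.4]{PS2} they
obtained them for five classes: projective manifolds, manifolds with $W_1H^1=0$,
partial configuration spaces, manifolds whose cohomology ring has trivial
resonance, and punctured quasi-homogeneous surfaces.

Our first result, proved in Section \ref{sec:curves}, removes all hypotheses on
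$M$ and finds the exact range of Lie algebras. We say that $\g$ has {\em abelian
centralizers} if the centralizer of each non-zero element is abelian.

\begin{theorem}
\label{thm:main1}
Let $\g$ be the Lie algebra of $G$. The following are equivalent.
\begin{enumerate}
\item The Lie algebra $\g$ has abelian centralizers.
\item For every quasi-K\"ahler manifold $M=X\setminus D$,
\begin{equation}
\label{eq:flat}
\F(A,\g)=\F^{\rm ab}(A,\g)\cup\bigcup_{f\in\cE}f^*\F(A_f,\g).
\end{equation}
\item For every quasi-K\"ahler manifold $M=X\setminus D$, there is a Zariski
neighborhood of $1$ in $\Hom(\pi,G)$ in which each representation has abelian
image or factors through $f_\sharp$ for some $f\in\cE$.
\end{enumerate}
Statements {\rm(1)} and {\rm(2)} are equivalent for every finite-dimensional
complex Lie algebra. Moreover, if $\g=\slt$ or $\sol$ and $b_1(M)>0$, then, for
every $\theta$,
\begin{equation}
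\label{eq:res}
\RR^1_1(A,\theta)=\Pi(A,\theta)\cup\bigcup_{f\in\cE}f^*\F(A_f,\g).
\end{equation}
\end{theorem}

For quasi-projective $M$ and $\g=\slt$ or $\sol$, Theorem 1.2 of \cite{PS2}
transfers these equalities to the Orlik--Solomon models used in \cite{BMPP}, and
to the topological jump loci. So the questions from \cite{PS1} have a positive
answer. Rank two representations of quasi-projective groups were studied globally
by Corlette--Simpson \cite{CS} and Loray--Pereira--Touzet \cite{LPT}, whose
classification involves orbifold curves and Shimura varieties. Our proof of
Theorem \ref{thm:main1} is independent of that work and uses only classical Hodge
theory.

Formula \eqref{eq:res} concerns degree $1$ and depth $1$. Its direct analog for
topological jump loci of higher depth is false \cite[Theorem 1.6]{PS2}. In
Section \ref{sec:depth} we give a replacement, valid in all degrees and depths on
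the non-abelian part. For a $\pi$--module $V$, let $V^\pi$ be the invariants,
$V_\pi$ the coinvariants, and $\overline V$ the image of $V^\pi$ in $V_\pi$.

\begin{theorem}
\label{thm:main2}
Let $M$ be quasi-K\"ahler, $f\in\cE$ and $i\ge0$. There is a linear form
$\ell_{f,i}$ in four variables with the following property. Let $G$ be $\SL_2(\C)$
or its Borel subgroup, and let $\iota\colon G\to\GL(V)$ be a rational
representation. If $\rho$ is non-abelian, factors through $f_\sharp$ and lies in
a suitable Zariski neighborhood of $1$, then, with $\pi$ acting by $\iota\rho$,
\begin{equation}
\label{eq:betti}
\dim H^i(M,V)=\ell_{f,i}\bigl(\dim V,\dim V^\pi,\dim V_\pi,\dim\overline V\bigr).
\end{equation}
This number is the same for all such reducible $\rho$. For irreducible $\rho$ it
equals
\[
b_i(M)\dim V^G+\beta_i(f)\,(\dim V-\dim V^G),
\]
where $\beta_i(f)$ is the $i$-th Betti number of $M$ twisted by a generic
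character of $\pi_1(S_f)$.
\end{theorem}

The method, direct image to the curve, is used by Dimca \cite{Di} in rank one,
and by Tran \cite{Tr} for the global rank two jump loci of projective manifolds.
Diagonalizable representations reduce to rank one. We give no formula for
unipotent ones.

By Theorem \ref{thm:main1}, curves do not suffice for general $G$. A {\em
fibration} of a quasi-projective manifold $M$ will mean a morphism
$f\colon M^\circ\to Y$ from a dense Zariski open subset onto a quasi-projective
manifold, which is topologically locally trivial with connected fibers. Let
$\Delta_f$ be the image in $\pi$ of the fundamental group of a fiber. It is a
finitely generated normal subgroup, and $\pi/\Delta_f$ is a quotient of
$\pi_1(Y)$. The {\em hypercenter} of a group is the union of its upper central
series. Let $r(G)$ be the dimension of a maximal torus of
$\Ad(G)\subseteq\GL(\g)$. Sections \ref{sec:psh} and \ref{sec:rank} contain the
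proof of our last result.

\begin{theorem}
\label{thm:main3}
Let $M$ be a quasi-projective manifold, $G$ any complex linear algebraic group,
and $\cX$ an irreducible component of $\Hom(\pi,G)$ containing $1$. There is a
fibration $f\colon M^\circ\to Y$ with
\[
\dim Y\le r(G)
\]
such that every $\rho\in\cX$ maps $\Delta_f$ into the hypercenter of $\rho(\pi)$.
If $G=\SL_m(\C)$ and $\cX$ contains an irreducible representation, then every
$\rho\in\cX$ is trivial on $\Delta_f$, and $\dim Y\le m-1$.

For every $G$ the bound $r(G)$ is optimal, already among partial configuration
spaces.
\end{theorem}

When $Y$ is a point, the conclusion is that $\rho(\pi)$ is nilpotent. Such
representations take the place of the abelian ones; compare
\cite[Theorem 1.5]{PS2}.

The bound by the rank goes back to Zuo \cite{Z}, for non-rigid Zariski dense
representations of projective groups into simple groups. Jost and Zuo \cite{JZ2}
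treat the quasi-projective setting by harmonic maps to buildings. Some steps of
Zuo's approach through buildings have been questioned in \cite{CDY}, and we do
not rely on these factorization theorems. Proposition \ref{prop:simple} is the
version that we need. Its statement should be credited to these authors. We prove
it by a different route, through a Liouville-type theorem (Proposition
\ref{prop:liouville}). We have not extended Theorem \ref{thm:main3} to
quasi-K\"ahler manifolds.

\section{Pencils and the Hodge index theorem}
\label{sec:pencils}

This section collects the criteria by which we will find pencils. Let
$n=\dim X\ge2$ and fix a K\"ahler form $\kappa$. If
$\lambda_1,\dots,\lambda_{n-2}$ are K\"ahler forms, then the bilinear form
$\int_X xy\,\lambda_1\cdots\lambda_{n-2}$ on $H^{1,1}(X,\R)$ is non-degenerate,
with exactly one positive square \cite{DN}. By continuity, it has at most one
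positive square when the $\lambda_j$ are closed and semipositive.

\begin{lemma}
\label{lem:index}
Let $q$ be a real symmetric bilinear form with at most one positive square, and
let $q(\kappa,\kappa)>0$. Suppose that $q(x,x)\ge0$, $q(y,y)\ge0$, $q(x,y)=0$ and
$q(y,\kappa)\ne0$. Then $x-cy\in\ker q$, where $c=q(x,\kappa)/q(y,\kappa)$.
\end{lemma}

\begin{proof}
The vector $x-cy$ has non-negative square and lies in $\kappa^\perp$, where $q$
is negative semidefinite. So it is orthogonal to $\kappa^\perp$ as well as to
$\kappa$.
\end{proof}

In this section and the next, $q(x,y)=\int_X xy\,\kappa^{n-2}$, and we evaluate
$q$ on divisors through their classes. For distinct prime divisors we have
$q(B,B')\ge0$, with equality exactly when they are disjoint. For a real divisor
$E$, let $|E|$ be obtained by taking absolute values of the coefficients. Then
\begin{equation}
\label{eq:abs}
q(|E|,|E|)\ge q(E,E).
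\end{equation}
If $E$ has connected support, equality forces $E=\pm|E|$. Given a pencil with
general fiber $F$, a prime divisor $B$ is {\em vertical} (contained in a fiber)
if and only if $q(B,F)=0$.

\begin{lemma}
\label{lem:fiber}
Let $\bar f\colon X\to C$ be a pencil with general fiber $F$.
\begin{enumerate}
\item If $u\in H^1(X)$ and $[F]u=0$, then $u\in\bar f^*H^1(C)$.
\item A real divisor $E$ with vertical components and $q(E,E)=0$ is a linear
combination of fibers $\bar f^*p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After separating Hodge types and conjugating, we may assume that $u$ is a
holomorphic form. Then $\int_F u\bar u\kappa^{n-2}=0$, so $u$ vanishes on all
smooth fibers. Hence $u=\bar f^*u_0$ over the regular values. By Fubini's theorem
$u_0$ is square integrable, so it extends holomorphically to $C$.

(2) This is Zariski's lemma. If $\sum m_iB_i$ is a fiber, then the square of
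$\sum t_im_iB_i$ is $-\sum_{i<j}m_im_j(t_i-t_j)^2q(B_i,B_j)$. Since fibers are
connected and mutually disjoint, the claim follows.
\end{proof}

The next two lemmas follow Totaro \cite{To}; see also Pereira \cite{Pe}. The
second one is also a main tool in \cite{LPT}.

\begin{lemma}
\label{lem:alb}
Let $E\ne0$ be an effective divisor with smooth components $B_i$ and
$q(E,E)\ge0$. Suppose that $W=\ker\bigl(H^1(X)\to\bigoplus_iH^1(B_i)\bigr)$ is
non-zero. Then there is a pencil for which all $B_i$ are vertical, $[F]$ is
proportional to $[E]$, and $W\subseteq\bar f^*H^1(C)$.
\end{lemma}

\begin{proof}
Let $T$ be the quotient of the Albanese torus of $X$ by the images of those of
the $B_i$. The map $a\colon X\to T$ contracts each $B_i$, and $a^*H^1(T)=W$. Let
$L\ne0$ be the pull-back of a flat K\"ahler form. Since $q(L,E)=0$, Lemma
\ref{lem:index} shows that $[L]$ is a positive multiple of $[E]$. Hence
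$q(L,L)=0$, so the semipositive form $L$ has rank at most one everywhere. Thus
$a(X)$ is a curve, and we take the Stein factorization of $a$.
\end{proof}

\begin{lemma}
\label{lem:three}
Let $E_1,E_2,E_3$ be non-zero effective integral divisors with smooth components,
pairwise disjoint supports and proportional classes. Then there is a pencil with
$[F]$ proportional to these classes.
\end{lemma}

\begin{proof}
We have $q(E_3,E_3)=0$. If the space $W$ attached to $E_3$ is non-zero, Lemma
\ref{lem:alb} applies. Otherwise, restriction to the components of $E_3$ has
finite kernel on $\Pic^0(X)$. After rescaling, $\mathcal O(E_1-E_2)$ lies in
$\Pic^0(X)$, and it is trivial near $E_3$. So a multiple of $E_1-E_2$ is the
divisor of a holomorphic map $X\to\PP^1$, and we take its Stein factorization.
\end{proof}

We will also use Catanese's isotropic subspace theorem \cite[Theorem 1.10]{Ca}:
if $u,u'\in H^1(X,\C)$ are linearly independent and $uu'=0$, then both lie in
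$\bar f^*H^1(C)$ for some pencil.

\section{Flat connections and representations that come from curves}
\label{sec:curves}

Here we prove Theorem \ref{thm:main1}. In low degrees, the Gysin model is
\[
A^1=H^1(X)\oplus\bigoplus_i\C g_i,\qquad
A^2=H^2(X)\oplus\bigoplus_iH^1(D_i)g_i\oplus\bigoplus_{i<j}H^0(D_i\cap D_j)g_ig_j.
\]
The differential vanishes on $H^\bullet(X)$, and $dg_i=[D_i]$. Products are given
by restriction and cup product. A pencil induces an injective map of differential
graded algebras $f^*\colon A_f\to A$. It equals $\bar f^*$ on $H^\bullet(C)$, and
it sends $g_p$, for $p\in C\setminus S_f$, to $\sum m_ig_i$, where
$\bar f^*p=\sum m_iD_i$.

Write $\omega=\xi+\sum g_i\otimes c_i$, with $\xi\in H^1(X)\otimes\g$ and
$c_i\in\g$. Then $\omega$ is flat if and only if
\begin{gather}
\label{eq:f1} \textstyle\sum_i[D_i]\otimes c_i+\frac12[\xi,\xi]=0,\\
\label{eq:f2} [\xi|_{D_i},c_i]=0\quad\text{for all $i$},\\
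\label{eq:f3} [c_i,c_j]=0\quad\text{whenever $D_i\cap D_j\ne\emptyset$}.
\end{gather}

If $\g$ has abelian centralizers, then commuting non-zero elements have the same
centralizer. Hence the centralizers of two non-zero elements coincide or meet in
$0$. We recall the known classification.

\begin{lemma}
\label{lem:ct}
A non-abelian $\g$ with abelian centralizers is either $\slt$, or
$\C h\ltimes\n$ with $\n$ abelian and $\ad h$ invertible on $\n$.
\end{lemma}

\begin{proof}
Suppose that $\g$ has a non-zero abelian ideal. Its centralizer $\n$ is an
abelian ideal, on which every $x\notin\n$ acts injectively. The homogeneous
polynomial $\det(\ad x|_\n)$ on $\g/\n$ vanishes only at $0$, so $\dim\g/\n=1$.
Otherwise $\g$ is semisimple. Its rank is one, because the kernel of a root
centralizes a copy of $\slt$.
\end{proof}

\begin{prop}
\label{prop:flat}
If $\g$ has abelian centralizers, then \eqref{eq:flat} holds.
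\end{prop}

\begin{proof}
On a curve with $\chi\ge0$, equation \eqref{eq:f1} shows that all flat
connections are abelian. So it is enough to prove that a non-abelian flat
connection $\omega$ is a pull-back along some pencil. We may assume $n\ge2$.

Let $I=\{i\mid c_i\ne0\}$, and partition it as $I_1\sqcup\dots\sqcup I_m$
according to the connected components of $\bigcup_{i\in I}D_i$. By \eqref{eq:f3},
the $c_i$ with $i\in I_k$ have a common centralizer $\z_k$. By \eqref{eq:f2},
$\xi|_{D_i}\in H^1(D_i)\otimes\z_k$ for $i\in I_k$, and hence
$[\xi,\xi]|_{D_i}=0$. Restricting \eqref{eq:f1} to $D_i$ gives
\begin{equation}
\label{eq:key}
R_k|_{D_i}=0\quad(i\in I_k),\qquad\text{where }
R_k=\sum_{j\in I_k}[D_j]\otimes c_j.
\end{equation}
Call a real divisor $E=\sum_{j\in I_k}e_jD_j$ {\em balanced} if $[E]|_{D_i}=0$
for all $i\in I_k$. Then $q(E,E)=0$. By \eqref{eq:key}, each $\R$--linear map
$\lambda\colon\g\to\R$ gives a balanced divisor $\sum_{j\in I_k}\lambda(c_j)D_j$,
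and for generic $\lambda$ none of its coefficients vanishes. Being balanced is a
rational linear condition. So we may fix an integral balanced divisor $E_k$ with
support $\bigcup_{j\in I_k}D_j$. By \eqref{eq:abs}, $q(|E_k|,|E_k|)\ge0$.

It suffices to find a pencil such that
\begin{equation}
\label{eq:goal}
\xi\in\bar f^*H^1(C)\otimes\g,\quad\text{and $D_i$ is vertical for all $i\in I$.}
\end{equation}
Indeed, Lemma \ref{lem:fiber}(2), applied for every $\lambda$, then gives
$\sum D_i\otimes c_i=\sum_p\bar f^*p\otimes c'_p$ with $c'_p\in\g$. The fibers
with $c'_p\ne0$ lie in $D$. Thus $\omega=f^*\omega'$, and $\omega'$ is flat
because $f^*$ is injective.

\smallskip
{\em Case 1: $\xi\notin H^1(X)\otimes\z_k$ for some $k$.}
The image of $\xi$ in $H^1(X)\otimes(\g/\z_k)$ is non-zero and restricts to zero
on $D_i$ for $i\in I_k$. Apply Lemma \ref{lem:alb} to $|E_k|$. The $D_i$ with
$i\in I_k$ are vertical. So are those with $i\in I\setminus I_k$, since they are
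orthogonal to $|E_k|$. Choose a complement $W'$ of $\bar f^*H^1(C)$ in $H^1(X)$.
Then
\[
\xi=\xi'+\xi'',\qquad \xi'\in\bar f^*H^1(C)\otimes\g,\quad\xi''\in W'\otimes\z_k.
\]
By Poincar\'e duality on $C$, there is $v\in\bar f^*H^1(C)$ with
$v\xi'=[F]\otimes x$ and $x\notin\z_k$. Multiply \eqref{eq:f1} by $v$. We have
$v[D_i]=0$ for $i\in I$, as well as $v[\xi',\xi']=0$ and $[\xi'',\xi'']=0$. What
remains is $[F]\cdot[x,\xi'']=0$. Lemma \ref{lem:fiber}(1) gives $[x,\xi'']=0$.
Since $\ad x$ is injective on $\z_k$, we get $\xi''=0$, and \eqref{eq:goal} holds.

\smallskip
{\em Case 2: $I\ne\emptyset$, and $\xi\in H^1(X)\otimes\z_k$ for all $k$.}
As $\omega$ is not abelian, the $\z_k$ are not all equal. Hence $m\ge2$ and
$\xi=0$. The divisors $|E_k|$ are mutually orthogonal. By Lemma \ref{lem:index},
their classes are positive multiples of one class $e$, with $q(e,e)=0$. Each
$D_i$ with $i\in I$ misses some $|E_l|$, so it is orthogonal to $e$.

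Let $E$ be balanced. By the same lemma, $[E]$ and $[|E|]$ are multiples of $e$,
so equality holds in \eqref{eq:abs}. If no coefficient of $E$ vanishes, then
$E=\pm|E|$, and $[E]\ne0$. Therefore $R_k=e\otimes x_k$ with $0\ne x_k\in\z_k$.
Equation \eqref{eq:f1} reads $\sum x_k=0$. For $m=2$ this would give $\z_1=\z_2$,
so $m\ge3$. Lemma \ref{lem:three} provides a pencil with $[F]$ proportional to
$e$, and \eqref{eq:goal} holds.

\smallskip
{\em Case 3: $I=\emptyset$.}
Now $[\xi,\xi]=0$. Let $U\subseteq H^1(X)$ be the smallest subspace with
$\xi\in U\otimes\g$. It has dimension at least $2$. We claim that $uU=0$ for some
non-zero $u\in U$. For $\g=\slt$, the bracket $\bigwedge^2\g\to\g$ is injective,
so any $u$ will do. For $\g=\C h\ltimes\n$, write $\xi=u\otimes h+\nu$ with
$\nu\in H^1(X)\otimes\n$. Then $u\ne0$ and $u[h,\nu]=0$, whence $u\nu=0$.

By Catanese's theorem, $u\in\bar f^*H^1(C)$ for some pencil. Choose $v$ with
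$vu=[F]$. Then $[F]U=0$, and Lemma \ref{lem:fiber}(1) gives \eqref{eq:goal}.
\end{proof}

\begin{prop}
\label{prop:res}
If $\g=\slt$ or $\sol$ and $b_1(M)>0$, then \eqref{eq:res} holds.
\end{prop}

\begin{proof}
We argue as in \cite[Proposition 4.1]{BMPP}. The inclusion
$\Pi(A,\theta)\subseteq\RR^1_1(A,\theta)$ is \cite[Corollary 3.8]{MPPS}. For
$f\in\cE$, every twisted complex $A_f\otimes V$ has negative Euler
characteristic, hence non-zero $H^1$. The map $f^*$ is injective on $H^1$, being
bijective in degree $0$ and injective in degree $1$. This proves one inclusion.

Conversely, let $\omega\in\RR^1_1(A,\theta)$. By Proposition \ref{prop:flat} we
may assume that $\omega=\eta\otimes x$. Triangularizing $\theta(x)$, we find an
eigenvalue $\lambda$ with $H^1(A,d+\lambda\eta)\ne0$. If $\lambda\eta=0$, then
$\omega\in\Pi(A,\theta)$. Otherwise, $d\nu+\lambda\eta\nu=0$ for some
$\nu\in A^1\setminus\C\eta$. Take a basis of $\sol$ with $[h,e]=e$. Then
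$\lambda\eta\otimes h+\nu\otimes e$ is flat and non-abelian. So
$\eta\in f^*H^1(A_f)$ for some $f\in\cE$, and $\omega\in f^*\F(A_f,\g)$.
\end{proof}

We pass to representations by counting components, an idea taken from
\cite[Lemma 2.1]{PS2}.

\begin{prop}
\label{prop:top}
If $\g$ has abelian centralizers, then statement {\rm(3)} of Theorem
\ref{thm:main1} holds.
\end{prop}

\begin{proof}
Let $(R,\m)$ be a local Artinian $\C$--algebra with residue field $\C$.
Homomorphisms $\pi\to\exp(\g\otimes\m)$ correspond to continuous homomorphisms
from the Malcev Lie algebra of $\pi$ to $\g\otimes\m$. That Lie algebra is the
completed holonomy Lie algebra of $A$ \cite[Theorem 3.1]{BMPP}, so they also
correspond to flat connections with values in $\g\otimes\m$
\cite[Proposition 4.5]{MPPS}. These bijections are natural in $R$ and preserve
the property of being abelian. Hence the completed local rings of the schemes
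$\Hom(\pi,G)$ at $1$ and $\F(A,\g)$ at $0$ are isomorphic, by an isomorphism that
matches the abelian loci.

Call {\em branch} an irreducible component of the spectrum of this ring that is
not contained in the abelian locus. Let $N_d(M)$ be the number of branches of
dimension $d$, and define $N_d(S_f)$ likewise. Proposition \ref{prop:flat} gives
\begin{equation}
\label{eq:count}
N_d(M)\le\sum_{f\in\cE}N_d(S_f).
\end{equation}

The maps $f_\sharp^*\colon\Hom(\pi_1(S_f),G)\to\Hom(\pi,G)$ are closed
embeddings. If $f'\ne f$, then $f'$ is non-constant on the general fiber of $f$.
So the fundamental group of that fiber maps onto a subgroup of finite index in
$\pi_1(S_{f'})$. The representations that factor through both maps therefore
factor through a fixed finite group, and $1$ is isolated among them. It follows
that there are no inclusions between the images of the branches of the various
$S_f$.

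We claim that these images are exactly the branches of $M$. Suppose that this is
known in dimensions greater than $d$. An image of dimension $d$ lies in a branch
of $M$. That branch cannot have larger dimension, for it would then be another
image. So each image of dimension $d$ is a branch, and by \eqref{eq:count} there
are no other branches of dimension $d$. The claim follows by descending induction.

Thus the ideal of the union of the abelian locus and the images of the
$f_\sharp^*$ is nilpotent in the completed local ring at $1$. It is then
nilpotent in the local ring, so this union contains a Zariski neighborhood of $1$.
\end{proof}

\begin{prop}
\label{prop:converse}
If $\g$ does not have abelian centralizers, then statements {\rm(2)} and {\rm(3)}
of Theorem \ref{thm:main1} fail for $M=\Sigma\times\Sigma$, where $\Sigma$ is a
compact curve of genus $2$.
\end{prop}

\begin{proof}
Here $\cE$ consists of the two projections \cite[Theorem 1.1]{BMPP}. Choose
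$z\ne0$ commuting with $x$ and $y$, where $[x,y]\ne0$. Take independent classes
$u_1,u_2$ from the first factor with $u_1u_2=0$, and a class $v\ne0$ from the
second. Then $u_1\otimes x+u_2\otimes y+v\otimes z$ is flat and non-abelian, and
comes from neither factor. Similarly, map $\pi$ onto $F_2\times\mathbb Z$ factor
by factor, where $F_2$ is free of rank two. Sending the generators to $\exp tx$,
$\exp ty$, $\exp tz$, with $t\ne0$ small, contradicts (3).
\end{proof}

Theorem \ref{thm:main1} follows from Propositions
\ref{prop:flat}--\ref{prop:converse}.

\section{Jump loci in arbitrary degree and depth}
\label{sec:depth}

We deduce Theorem \ref{thm:main2} from a statement about local systems of any
rank. Fix $f\in\cE$ and put $S=S_f$.

\begin{prop}
\label{prop:betti}
There are linear forms $\ell_{f,i}$ and, for each $m$, a Zariski neighborhood of
$1$ in $\Hom(\pi_1(S),\GL_m(\C))$, with the following property. If $V$ lies in
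this neighborhood and the Zariski closure of its monodromy has no non-trivial
unipotent quotient, then \eqref{eq:betti} holds for the pull-back of $V$.
\end{prop}

\begin{proof}
The sheaves $R^j=R^jf_*\C$ are constructible, and locally constant on the
complement $S^\circ$ of a finite set. Only finitely many non-trivial irreducible
local systems occur as composition factors of the $R^j|_{S^\circ}$. On each of
them some loop has an eigenvalue other than $1$, by Kolchin's theorem. So none of
them is a composition factor of $V^\vee|_{S^\circ}$, when $V$ lies in a suitable
Zariski neighborhood of $1$.

Let $R$ be one of the $R^j$. Over $S^\circ$, every morphism $V^\vee\to R$ or
$V\to R^\vee$ has unipotent image. By our hypothesis on the monodromy, this image
is a trivial local system. Let $R_0\subseteq R$ be the subsheaf of sections with
finite support. Sections of $R/R_0$ are determined over $S^\circ$, so
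$H^0((R/R_0)\otimes V)=H^0(R/R_0)\otimes V^\pi$. Since $H^1(R_0)=0$, we obtain
\begin{equation}
\label{eq:h0}
H^0(S,R\otimes V)=H^0(R_0\otimes V)+H^0(R)\otimes V^\pi,
\end{equation}
a space of dimension $h^0(R_0)\dim V+h^0(R/R_0)\dim V^\pi$. Next, the map
$V\to V_\pi$ induces an isomorphism
\begin{equation}
\label{eq:h2}
H^2(S,R\otimes V)\cong H^2(S,R)\otimes V_\pi.
\end{equation}
Indeed, both sides vanish if $S$ is not compact. Otherwise the left side is dual
to the space of morphisms $V\to R^\vee$ over $S^\circ$. Finally,
$\chi(S,R\otimes V)=\chi(S,R)\dim V$.

Thus every term $E_2^{p,j}=H^p(S,R^j\otimes V)$ of the Leray spectral sequence has
dimension linear in $\dim V$, $\dim V^\pi$ and $\dim V_\pi$. The only
differentials are the maps $E_2^{0,j}\to E_2^{2,j-1}$. Write $\delta$ for this map
when $V=\C$. By \eqref{eq:h0}, \eqref{eq:h2} and naturality for $V\to V_\pi$, its
image for general $V$ is
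\[
\delta H^0(R^j_0)\otimes V_\pi+\delta H^0(R^j)\otimes\overline V.
\]
The dimension of this space is linear in $\dim V_\pi$ and $\dim\overline V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $H\subseteq\SL_2(\C)$ be the Zariski closure of $\rho(\pi)$. Fix generators of
$\pi$, and an integer $w\ge120$ exceeding the absolute values of the weights of
$\iota$. Near $1$, no generator has an eigenvalue of finite order between $2$ and
$w$.

A proper irreducible closed subgroup of $\SL_2(\C)$ either has order at most
$120$, or normalizes a maximal torus. In the second case, one of the generators
would have order $4$. So $H=\SL_2(\C)$ when $\rho$ is irreducible. Proposition
\ref{prop:betti} applies, and the last three arguments of $\ell_{f,i}$ equal
$\dim V^G$. The same proposition in rank one gives $\ell_{f,i}(1,1,1,1)=b_i(M)$
and $\ell_{f,i}(1,0,0,0)=\beta_i(f)$.

If $\rho$ is reducible and non-abelian, then $H$ lies in a Borel subgroup $B$, and
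$[H,H]$ is the unipotent radical $\UU$ of $B$. So $H$ has no non-trivial unipotent
quotient, and Proposition \ref{prop:betti} applies again. The group $H/\UU$ has
more than $w$ elements. Hence $H$ and $B$ have the same invariants and
coinvariants on $V$, and the four arguments do not depend on $\rho$.
\end{proof}

\section{Logarithmic forms and plurisubharmonic functions}
\label{sec:psh}

The result of this section replaces Lemma \ref{lem:alb} in higher rank. We use two
operations on quasi-projective manifolds:
\begin{enumerate}
\item[(a)] passing to the source of a dominant, generically finite morphism;
\item[(b)] passing to a very general fiber of a dominant morphism to a curve, with
connected general fiber.
\end{enumerate}
On fundamental groups, the image has finite index for (a) and is normal for (b). A
{\em slice of codimension $c$} of $M$ is a morphism $F\to M$ obtained by finitely
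many operations, $c$ of them of type (b). When we assert that a slice exists, we
mean that its image can be chosen not to lie in any prescribed countable union of
proper subvarieties.

Let $X$ be projective. Logarithmic $1$--forms on $X$ have poles along a simple
normal crossing divisor $D$, and they are closed. All blow-ups below keep $X$
smooth and $D$ a simple normal crossing divisor. We say that such a form {\em
vanishes on} a closed subvariety $Z$ if it is regular near $Z$ and pulls back to
zero on every smooth variety mapping into $Z$. A function $\psi$ on $X\setminus Z$
has {\em logarithmic growth} if locally $\psi\le C-C\log\sum|s_a|$, where the $s_a$
are equations for $Z$. Both notions are preserved by pull-back.

\begin{prop}
\label{prop:liouville}
Let $\eta_1,\dots,\eta_s$ be non-zero logarithmic $1$--forms on a projective
manifold $X$, spanning a $\Q$--vector space of dimension at most $r$. Suppose that
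$\eta_j$ vanishes on $Z_j$, and put $Z=\bigcup Z_j$. Let $\psi\ge0$ be a
plurisubharmonic function on $X\setminus Z$ with logarithmic growth. Then $\psi$ is
constant on a slice of codimension at most $r$.
\end{prop}

\begin{proof}
Call a logarithmic form {\em pure} if it is holomorphic, or if it has integral
residues and purely imaginary periods.

\smallskip
{\em Step 1: reduction to pure forms.}
Let $\Lambda$ be the $\Q$--span of the $\eta_j$, and $\Lambda_0$ its subspace of
holomorphic forms. Consider the $\Q$--linear maps
$\nu\colon\Lambda/\Lambda_0\to\bigoplus\C D_i$ such that each $\nu(\eta_j)$ has
trivial cohomology class and support disjoint from $Z_j$. The residue map is one
of them, and it is injective. The conditions on $\nu$ are linear, with rational
coefficients. So there is a $\nu$ with values in $\bigoplus\Q D_i$ such that
$\nu(\eta_j)\ne0$ whenever $\eta_j\notin\Lambda_0$.

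By the $\partial\bar\partial$--lemma, a real divisor with trivial class is the
residue of a unique logarithmic form $2\partial h$, with $h$ real and pluriharmonic
off the support. This form has purely imaginary periods. Replace each
$\eta_j\notin\Lambda_0$ by the form attached to $\nu(\eta_j)$. The new form vanishes
on $Z_j$, because $h$ is locally constant on $Z_j$ by the maximum principle.

All $\eta_j$ now lie in the complex span $U$ of at most $r$ pure forms. Let $k\le r$
be the dimension of $U_x\subseteq T_x^*X$ at a general point $x$. For such data we
prove, by induction on $k$, that $\psi$ is constant on a slice of codimension at
most $k$. If $k=0$, there are no forms $\eta_j$. Then $\psi$ is plurisubharmonic on
$X$, hence constant.

\smallskip
{\em Step 2: first integrals.}
A {\em first integral} is a non-constant rational function $\phi$ with
$d\phi\in U_x$ at general points. Suppose that one exists. Resolve it, take the
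Stein factorization, and restrict all data to a very general fiber $F$. Then $k$
drops by one. If some $\eta_j$ restricts to zero on $F$, it is the pull-back of a
non-zero form on the base curve. In that case $Z_j$ does not dominate the curve, so
it misses $F$ and we discard $j$. The induction hypothesis applies to $F$.

Assume from now on that $k\ge1$ and that there is no first integral. We will show
that $\psi$ is constant. Clearly $k<n=\dim X$. Choose generically independent pure
forms $\zeta_1,\dots,\zeta_k\in U$. Any $\zeta\in U$ equals $\sum t_a\zeta_a$, with
rational functions $t_a$. From $d\zeta=0$ we get
$dt_a\wedge\zeta_1\wedge\dots\wedge\zeta_k=0$, so the $t_a$ are constant. Thus the
$\zeta_a$ form a basis of $U$. After merging some of the sets $Z_j$, we may assume
that no two $\eta_j$ are proportional.

\smallskip
{\em Step 3: contracting $Z_j$.}
The form $\eta_j$ is the pull-back of an invariant form under the quasi-Albanese map
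$X_j\to\mathbb A$, where $X_j\supseteq Z_j$ is the complement of its poles. The
images of the components of $Z_j$, translated to pass through the origin, generate
a connected algebraic subgroup $\mathbb A'$. The invariant form vanishes on
$\mathbb A'$. So $X_j\to\mathbb A/\mathbb A'$ is non-constant and sends $Z_j$ to a
finite set. Hence there is a non-constant rational function $\phi_j$ on $X$, regular
near $Z_j$ and locally constant on $Z_j$.

\smallskip
{\em Step 4: a semipositive form.}
If $\zeta_a$ is not holomorphic, then $w_a=\exp\int\zeta_a$ is a multivalued
meromorphic function with single-valued modulus. Blow up $X$ so that each $Z_j$ is a
divisor or is empty, and each $\phi_j$ and each branch of $w_a$ is a holomorphic map
to $\PP^1$. Let $\omega_{FS}$ be the Fubini--Study form. Put
$L_a=w_a^*\omega_{FS}$, or $L_a=i\zeta_a\wedge\bar\zeta_a$ if $\zeta_a$ is
holomorphic. Then $L=\sum L_a$ is smooth, closed and semipositive. At a general point
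its kernel is the annihilator of $U_x$, and its rank is $k$.

Let $Y\subset X$ be an irreducible subvariety. We claim that
\begin{equation}
\label{eq:rank}
\rank L|_Y\le k-e\quad\text{if $e$ independent forms from $U$ vanish on $Y$.}
\end{equation}
Let $J$ be the set of indices $a$ for which $Y$ lies in the polar set of $\zeta_a$.
For $a\in J$, the map $w_a$ is constant on $Y$, so $L_a|_Y=0$. The other $k-|J|$
forms $\zeta_a|_Y$ satisfy at least $e-|J|$ independent linear relations. This proves
\eqref{eq:rank}.

\smallskip
{\em Step 5: the polar divisor of $\psi$.}
Let $B_i$ be the components of $Z$. By the growth condition, the current
$\Theta=dd^c\psi+\sum n_i[B_i]$ on $X$ is positive for large $n_i$. By Siu's
decomposition, we may choose the real numbers $n_i$ so that $\Theta$ is positive and
has generic Lelong number zero along each $B_i$. Since $\psi\ge0$ and the local
potentials of $\Theta$ are bounded above, all $n_i\ge0$. Put $N=\sum n_iB_i$. If
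$N=0$, then $\psi$ is plurisubharmonic on $X$, hence constant. Suppose that $N\ne0$.

For $1\le l\le k$, put
\[
q_l(x,y)=\int_X xy\,L^{l-1}\kappa^{n-l-1}.
\]
Each $q_l$ has at most one positive square. Moreover $q_l(\kappa,\kappa)>0$,
$q_l(L,\kappa)>0$ and $q_l(L,L)\ge0$, the last inequality being strict for $l<k$.
By Demailly's regularization theorem \cite{De}, for each $\varepsilon>0$ the class
$[N]=[\Theta]$ contains a current $\ge-\varepsilon\kappa$ with analytic
singularities, whose Lelong numbers do not exceed those of $\Theta$. Such a current
can be restricted to a resolution of $B_i$. Letting $\varepsilon\to0$, we get
\begin{equation}
\label{eq:nef}
q_l(N,B_i)\ge0\quad\text{for all $i$ and $l$};
\end{equation}
compare \cite[Proposition 2.4]{Bo}. In particular, $q_l(N,N)\ge0$.

\smallskip
{\em Step 6: the index argument.}
By \eqref{eq:rank}, $q_k(B_i,L)=0$ for all $i$. Let $l\le k$ be least with
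$q_l(N,L)=0$. Then $q_l(N,\kappa)>0$, since this number is the volume of $N$ for
$l=1$, and is $q_{l-1}(N,L)$ for $l>1$. By Lemma \ref{lem:index},
$[N]-c[L]\in\ker q_l$ with $c>0$. Pairing with $L$ gives $q_l(L,L)=0$, so $l=k$.

Write $q=q_k$. Since $q(N,\kappa)>0$, some component $B_i$ of $N$ has
$q(B_i,\kappa)>0$. Say $B_i\subseteq Z_1$. Write $N=N'+N''$, where $N'$ collects the
components contained in $Z_1$. A component of $N'$ meets a component of $N''$
properly, inside some $Z_1\cap Z_j$ with $j\ne1$. There $L^{k-1}$ vanishes, by
\eqref{eq:rank}. (If $k=1$, then $s=1$ and $N''=0$.) So $q(N',N'')=0$, and
\eqref{eq:nef} gives $q(N',N')=q(N',N)\ge0$. Also $q(N',L)=0$ and $q(N',\kappa)>0$.
By Lemma \ref{lem:index} again, $[N']-c'[L]\in\ker q$ with $c'>0$.

The form $\phi_1^*\omega_{FS}$ vanishes on $Z_1$, so it is orthogonal to $N'$. It is
therefore orthogonal to $L$:
\[
\int_X\phi_1^*\omega_{FS}\wedge L^k\wedge\kappa^{n-k-1}=0.
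\]
The integrand is non-negative, so
$d\phi_1\wedge\zeta_1\wedge\dots\wedge\zeta_k=0$. Thus $\phi_1$ is a first integral,
a contradiction.
\end{proof}

\section{Representation varieties in arbitrary rank}
\label{sec:rank}

We now prove Theorem \ref{thm:main3}, starting with simple groups. A pluriharmonic
metric on a flat bundle splits the flat connection as $\nabla+\Phi+\Phi^*$. Here
$\nabla$ is unitary, $\nabla^{0,1}$ is a holomorphic structure, and the {\em Higgs
field} $\Phi$ is a holomorphic endomorphism-valued $1$--form with $\Phi\wedge\Phi=0$.
The curvature of $\nabla$ is $-[\Phi,\Phi^*]$. We need two known results.

\smallskip
(H1) (Jost--Zuo \cite{JZ1}, Mochizuki \cite[Part 5]{Mo1}.) A semisimple flat bundle
on a quasi-projective manifold $X\setminus D$ has a tame, purely imaginary
pluriharmonic metric, unique up to flat automorphisms. Tame means that the
coefficients of the characteristic polynomial of $\Phi$ extend to sections of the
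symmetric powers of $\Omega^1_X(\log D)$. Purely imaginary means that the residues of
$\Phi$ have purely imaginary eigenvalues.

\smallskip
(H2) (Simpson's estimate \cite{Si}; see \cite[Proposition 2.1]{Mo2}.) For a harmonic
bundle on the unit disc, $|\Phi(\partial_z)|$ at the origin is bounded in terms of the
rank and of a bound for the eigenvalues of $\Phi(\partial_z)$ on the disc.

\smallskip
The metrics in (H1) are preserved by sums, duals and tensor products. Splitting off
the trivial summand and using uniqueness, we see that $\Phi$ annihilates global flat
sections.

\begin{prop}
\label{prop:simple}
Let $M$ be a quasi-projective manifold, and let $Q$ be an adjoint simple group over
an algebraically closed field $K$ of characteristic zero. Let
$\sigma\colon\pi\to Q(K)$ be Zariski dense, and suppose that the trace of
$\Ad\sigma(\gamma)$ is transcendental over $\Q$ for some $\gamma$. Then $\sigma$ is
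trivial on a slice of codimension at most $\rank Q$.
\end{prop}

\begin{proof}
Put $m=\dim Q$, and fix a loop representing $\gamma$. By (H2), the nilpotent Higgs
fields of all harmonic bundles of rank $m$ on $M$ are uniformly bounded along this
loop. So the trace of their monodromy along $\gamma$ is bounded by a constant
$C_\gamma$. The group $Q$ is defined over $\Q$, and $\sigma$ is defined over a
finitely generated field. Embed this field in $\C$ so that the transcendental trace
has modulus greater than $C_\gamma$. This changes neither the kernel nor the Zariski
density. So we may assume that $K=\C$, and that the Higgs field $\Phi$ given by (H1)
for $\Ad\sigma$ is not nilpotent.

The endomorphisms $\Phi(v)$, $v\in T_xM$, commute. So the characteristic polynomial
of $\Phi$ splits into linear factors over a finite extension of $\C(M)$. After an
operation of type (a), which preserves density, its roots are rational $1$--forms on
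$X$. By tameness they are bounded sections of $\Omega^1_X(\log D)$, hence regular
ones. Let $\eta_1,\dots,\eta_s$ be the distinct non-zero roots; we have $s\ge1$.

The Lie bracket is a flat tensor, so $\Phi$ annihilates it. Thus the $\Phi(v)$ are
commuting derivations of a simple Lie algebra, and their semisimple parts lie in a
common Cartan subalgebra. It follows that $0$ is an eigenvalue, and that the
$\eta_j(x)$ span a $\Q$--vector space of dimension at most $\rank Q$. Taking $x$ very
general, we get the same bound for the $\Q$--span of the forms $\eta_j$.

Let $Z_j$ be the zero set of $\eta_j$ as a section of $\Omega^1_X(\log D)$, and
$Z=\bigcup Z_j$. The residues of $\eta_j$ are constant, so they vanish along every
$D_i$ that meets $Z_j$. At a point of $Z_j$, the form $\eta_j$ also kills the tangent
space of the stratum of $(X,D)$ through that point. So $\eta_j$ vanishes on $Z_j$, in
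the sense of Section \ref{sec:psh}.

Over $M\setminus Z$, let $p$ be the projector onto the generalized kernel of $\Phi$,
along the other generalized eigenspaces. It is holomorphic, commutes with $\Phi$, and
is neither $0$ nor the identity. On any holomorphic disc, the curvature formula gives
\begin{equation}
\label{eq:bochner}
\partial_z\partial_{\bar z}|p|^2=|\nabla_zp|^2+|[\Phi(\partial_z)^*,p]|^2.
\end{equation}
By the Cauchy--Schwarz inequality, $\psi=\log|p|^2$ is plurisubharmonic. It is
non-negative, as $p$ is a non-zero projector.

We check the growth of $\psi$. Fix a Hermitian metric on the logarithmic tangent
bundle of $X$. Applying (H2) to discs of fixed radius in logarithmic coordinates, we
see that $|\Phi(v)|$ is bounded on unit vectors $v$. At each $x\in M\setminus Z$, choose
a unit vector with $|\eta_j(v)|\ge c|\eta_j(x)|$ for all $j$, where $c>0$ depends only
on $s$ and $\dim M$. Put $\delta=\min_j|\eta_j(v)|$. Then
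\[
p(x)=\frac1{2\pi i}\oint_{|t|=\delta/2}(t-\Phi(v))^{-1}\,dt,
\]
and Cramer's rule gives $|p(x)|\le C(\min_j|\eta_j(x)|)^{-m}$. So $\psi$ extends across
$D\setminus Z$ to a plurisubharmonic function on $X\setminus Z$, with logarithmic
growth.

By Proposition \ref{prop:liouville}, $\psi$ is constant on a slice
$F\to M\setminus Z$ of codimension at most $\rank Q$. By \eqref{eq:bochner}, $p$ is
flat on $F$. So the image of $\pi_1(F)$ is not Zariski dense in $Q$. But an operation
of type (a) preserves density, and one of type (b) either preserves it or makes the
image trivial, since $Q$ is simple. Hence $\sigma$ is trivial on $F$.
\end{proof}

Let $\cX$ be as in Theorem \ref{thm:main3}, and let $K$ be an algebraic closure of
$\C(\cX)$. Let $\rho\colon\pi\to G(K)$ be the tautological representation, $H$ the
Zariski closure of its image, and $\h=\Lie H$. Choose a valuation ring of $K$ that
dominates the local ring of $\cX$ at $1$, and let $\m$ be its maximal ideal.

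\begin{lemma}
\label{lem:neat}
Let $H'\subseteq H$ be a closed subgroup containing $\rho(\gamma)$. In every rational
representation of $H'$, the eigenvalues of $\rho(\gamma)$ lie in $1+\m$. In
particular, those that are algebraic numbers equal $1$. The Zariski closure of any
subgroup of $\rho(\pi)$ is connected.
\end{lemma}

\begin{proof}
In a faithful representation of $G$ we have $\rho(\gamma)\equiv1$ modulo $\m$, so its
eigenvalues lie in the group $1+\m$. Its eigenvalues in a representation of $H'$ are
Laurent monomials in these. Moreover, $(1+\m)\cap\C=\{1\}$. For the last assertion,
apply this to a faithful representation of the group of components.
\end{proof}

Let $\overline H$ be the image of $H$ acting on the sum of the composition factors of
the $H$--module $\h$. It is connected and reductive. Its rank is at most $r(G)$,
because a torus of $H$ that acts trivially on $\g\otimes K$ has trivial image in
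$\overline H$.

\begin{prop}
\label{prop:slice}
The representation $\pi\to\overline H(K)$ is trivial on a slice of codimension at most
$\rank\overline H$.
\end{prop}

\begin{proof}
For a slice $F$, let $H_F\subseteq H$ be the Zariski closure of the image of
$\pi_1(F)$, and let $\overline H_F$ be its image in $\overline H$. By Lemma
\ref{lem:neat}, $H_F$ is connected, and operations of type (a) do not change it. So
$H_F$ is subnormal in $H$, and $\overline H_F$ is reductive. Suppose that
$\overline H_F\ne1$. By induction, it suffices to find a slice $F'$ of $F$ for which
$\rank\overline H_F-\rank\overline H_{F'}$ is positive, and is at least the
codimension of $F'$ in $F$.

Suppose first that $\overline H_F$ has an adjoint simple quotient $Q$. If all traces of
$\pi_1(F)$ on $\Lie Q$ were algebraic, so would be all eigenvalues. They would equal
$1$ by Lemma \ref{lem:neat}, contradicting density. So Proposition \ref{prop:simple}
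gives a slice $F'$ of codimension at most $\rank Q$, with
$\overline H_{F'}\subseteq\ker(\overline H_F\to Q)$. The rank drops by at least
$\rank Q$.

Otherwise $\overline H_F$ is a torus. The kernel of $H\to\overline H$ is solvable, so
$H_F=T\ltimes\UU$, with $T$ a torus and $\UU$ unipotent. The torus $T$ acts
non-trivially on $\h$. By subnormality it acts trivially on $\h/\Lie H_F$. So it acts
non-trivially on $\UU$, and hence on $\UU/[\UU,\UU]$. A non-trivial weight $\chi$ of
this last action yields a surjection from $H_F$ onto the affine group of the line, with
linear part $\chi$. Since $\chi$ occurs in a subquotient of $\h$, it is a non-trivial
character of $\overline H_F$.

The image of $\pi_1(F)$ in the affine group is dense, so $H^1(F,K_{\chi\rho})\ne0$. The
character $\chi\rho$ is non-trivial and is congruent to $1$ modulo $\m$. It is therefore
a $K$--point of a positive-dimensional component through $1$ of the locus
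$\{\tau\in\Hom(\pi_1(F),\C^\times)\mid H^1(F,\C_\tau)\ne0\}$. By Arapura \cite{A}, such
a component consists of the characters pulled back along an admissible map from $F$ to
a curve. Let $F'$ be a very general fiber of that map. Then
$\overline H_{F'}\subseteq\ker\chi$, so the rank drops.
\end{proof}

\begin{prop}
\label{prop:fibration}
There is a fibration with the properties stated in Theorem \ref{thm:main3}.
\end{prop}

\begin{proof}
We use Koll\'ar's Shafarevich map for the kernel of $\pi\to\overline H(K)$
\cite[3.5 and 3.6]{Ko}. It is a dominant rational map on $M$ with connected general
fiber, and has the following property. There is a countable union of proper
subvarieties such that an irreducible subvariety not contained in it is contracted if
and only if the fundamental group of its normalization has finite image in
$\overline H(K)$. Restrict this map to a fibration $f\colon M^\circ\to Y$.

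The closure of the image of the slice from Proposition \ref{prop:slice} is contracted.
Hence $\dim Y\le\rank\overline H\le r(G)$. Let $H_f$ be the Zariski closure of
$\rho(\Delta_f)$. It is connected and normal in $H$. Its image in $\overline H$ is
finite, hence trivial. So $H_f$ acts unipotently on $\h$, and $H_f=T\times\UU$, with
$T$ a central torus of $H$ and $\UU$ unipotent.

We now use the finite generation of $\Delta_f$, in the manner of Arapura and Nori
\cite{AN}. The vector space $\UU/[\UU,\UU]$ is spanned by the image of $\Delta_f$. As a
$\pi$--module it is thus a quotient of $H_1(\Delta_f,\mathbb Z)\otimes K$, and its
eigenvalues are algebraic numbers. By Lemma \ref{lem:neat} they equal $1$. So $H$ acts
unipotently on $\UU/[\UU,\UU]$, and hence on $\Lie H_f$. Since $H$ and $H_f$ are
connected, some iterated commutator $[H,[H,\dots,[H,H_f]\dots]]$ is trivial.

Therefore $\rho$ kills $[\pi,[\pi,\dots,[\pi,\Delta_f]\dots]]$. As $\rho$ is the generic
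point of $\cX$, so does every representation in $\cX$. This is the assertion about
hypercenters.

Finally, let $G=\SL_m(\C)$, so that $r(G)=m-1$. If $\cX$ contains an irreducible
representation, then $\rho$ is irreducible and $H$ is semisimple. Its connected
nilpotent normal subgroup $H_f$ is trivial.
\end{proof}

Recall from \cite{BMPP} that the partial configuration space $F(g,\Gamma)$ of a graph
$\Gamma$ with $r$ vertices is obtained from $\Sigma_g^r$ by removing the diagonals
indexed by the edges. Here $\Sigma_g$ is a compact curve of genus $g$.

\begin{prop}
\label{prop:sharp}
Let $r=r(G)\ge1$ and $M=F(g,\Gamma)$, where $g\ge2$ and $\Gamma$ has $r$ vertices. There
is a component $\cX$ through $1$ for which every fibration as in Theorem
\ref{thm:main3} has $\dim Y=r$.
\end{prop}

\begin{proof}
The weights of a maximal torus $T\subseteq G$ on $\g$ include $0$ and span a real vector
space of dimension $r$. Choose a facet of their convex hull that does not contain $0$.
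It contains linearly independent weights $\lambda_1,\dots,\lambda_r$, and no sum
$\lambda_i+\lambda_j$ is a weight. Choose weight vectors $e_i\ne0$ for $\lambda_i$, and
$h_i\in\Lie T$ with $\lambda_j(h_i)=\delta_{ij}$. The subalgebras
$\langle h_i,e_i\rangle$ are pairwise commuting copies of $\sol$.

Map $\pi$ onto $\pi_1(\Sigma_g)^r$, and then onto $F_2^r$. Define $\rho_t$ by sending the
generators of the $i$-th factor to $\exp th_i$ and $\exp te_i$. The entire curve
$t\mapsto\rho_t$ passes through $1$ and lies in one component $\cX$.

If $\dim Y<r$, a fiber of $f$ dominates some factor $\Sigma_g$, say the first. Then
$\Delta_f$ maps onto a subgroup of finite index in the first $F_2$. Under $\Ad\rho_1$ it
acts on $\langle h_1,e_1\rangle$ through a Zariski dense subgroup of the affine group of
the line. So $\rho_1(\Delta_f)$ is not nilpotent. Being finitely generated, it cannot lie
in the hypercenter of $\rho_1(\pi)$.
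\end{proof}

Propositions \ref{prop:fibration} and \ref{prop:sharp} together give Theorem
\ref{thm:main3}.

\end{document}
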